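\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sK}{\mathcal K}
\newcommand{\sP}{\mathcal P}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Supermartingale optimal transport: the diffusion case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The canonical couplings of Beiglb\"ock and Juillet and of Nutz and Stebegg solve the (super)martingale transport problem between two dates for all Spence--Mirrlees payoffs. They need not be generated by any diffusion, and with three dates there is in general no common optimiser. We show that both difficulties disappear if the competitors are required to be totally positive of order two, as all one-dimensional diffusions are. For an arbitrary family of laws increasing in convex-decreasing order, indexed by an arbitrary set of dates, there is a unique totally positive Markov supermartingale that simultaneously maximises all path-dependent Spence--Mirrlees payoffs. For martingales there is also a simultaneous minimiser.

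The optimisers are built from Az\'ema--Yor couplings, which are explicit in terms of tangents to the potential functions. For finitely many dates they are limits of continuous diffusions with exactly the prescribed marginals. In particular, we obtain the best possible bounds on the prices of discretely sampled variance swaps, Bermudan puts and American puts over all local volatility models calibrated to finitely many maturities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Optimal transport on the line has a universal solution. The Hoeffding--Fr\'echet coupling of two laws maximises $\E[c(X,Y)]$ for every $c$ with $c_{xy}\geq0$. By an inequality of Lorentz \cite{Lorentz}, the same is true for any number of marginals: the comonotone coupling maximises all supermodular payoffs at once.

Martingale optimal transport adds the constraint $\E[Y|X]=X$, and its values are model-independent price bounds (Beiglb\"ock et al.\ \cite{BHP}). For two dates there is again a universal solution. The left- and right-curtain couplings of Beiglb\"ock and Juillet \cite{BJ} are the optimisers whenever $c_{xyy}$ has a sign; see also Henry-Labord\`ere and Touzi \cite{HT}. Under the constraint $\E[Y|X]\leq X$ their role is taken by the increasing and decreasing couplings $\pi^I,\pi^D$ of Nutz and Stebegg \cite{NS}. Bayraktar, Deng and Norgilas \cite{BDNinc,BDN} constructed $\pi^I$ and $\pi^D$ from the potential function of the shadow measure.

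This theory leaves two questions. The first concerns several dates. The left-monotone transports of Nutz, Stebegg and Tan \cite{NST} are optimal for payoffs $c(X_0,X_t)$, but they are not Markov in general. Moreover, by \cite[Proposition 6.9]{NST}, the laws of the pairs $(X_0,X_t)$ can all be left-curtain couplings only for special marginals. Hence Lorentz's inequality has no analogue in the class of all martingales. For a continuum of dates, limits of iterated canonical couplings have been computed under regularity assumptions \cite{HTT,BDNfull}, but in general they may fail to be unique or Markov (Juillet \cite{Juillet}). The shadow martingales of Br\"uckerhoff et al.\ \cite{BHJ} extend the construction of \cite{NST} to this setting.

The second question concerns the models that attain the bounds. Curtain couplings are far from the diffusions, or local volatility models \cite{Dupire}, that are used in practice. This has prompted the study of transport problems with a Markov constraint (Sester \cite{Sester}) or a homogeneity constraint (Eckstein and Kupper \cite{EK}), for which dual formulations and numerical bounds are available. We know of no explicit solution of a problem of this kind for general marginals.

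Our aim is to show that the two questions have a common answer. By an observation that goes back to Karlin and McGregor \cite{KM}, the joint law of a diffusion at two dates is totally positive of order two, or \emph{affiliated} in the terminology of Milgrom and Weber \cite{MW}. Let $(\mu_t)_{t\in T}$, $T\subseteq\R$, be any family increasing in convex-decreasing order. Let $\sA$ be the set of Markov supermartingales with these marginals whose two-date laws are affiliated. We prove that there is a unique $\PP^\up\in\sA$ such that
$$
\E^{\PP}[c(X_{t_0},\dots,X_{t_n})]\leq\E^{\PP^\up}[c(X_{t_0},\dots,X_{t_n})],\qquad\PP\in\sA,
$$
for all dates $t_0<\dots<t_n$ and all suitably integrable payoffs with
\begin{equation}\label{eq:smooth}
\partial_i\partial_j\partial_kc\geq0\quad(i<j\leq k),\qquad\partial_i\partial_jc\leq0\quad(i<j).
\end{equation}
For martingales the second condition in \eqref{eq:smooth} is not needed, and there is also a minimiser $\PP^\dn$. No regularity of the marginals is assumed. For finite $T$ the optimisers are limits of calibrated diffusions, so the bounds are exactly those of the diffusion class.

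The affiliation constraint is quadratic in the coupling, and we use neither duality nor a monotonicity principle. We show instead that it implies a \emph{linear} differential inequality for the potential function of the part of the target measure that is still unused. Equality is achieved by a product of Kellerer dilations, taken in the supermartingale form of \cite{BDN}. In the martingale case the resulting coupling is classical. It comes from the embedding of Az\'ema and Yor \cite{AY}, extended to general starting laws by Hobson \cite{Hobson}. Its approximation by the scheme of Chacon and Walsh \cite{CW} is due to Meilijson \cite{Meilijson} and Cox \cite{Cox}. That embedding is known for maximising the running maximum; to our knowledge the extremal property proved here is new. Unlike the curtain kernels, its kernel always preserves convexity, and this is why optimality survives the passage to many dates.

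The paper is organised around four results. In Section \ref{sec:inc} we construct the greatest affiliated supermartingale coupling (Theorem \ref{thm:inc}). In Section \ref{sec:dec} we construct the least one (Theorem \ref{thm:dec}). Section \ref{sec:multi} contains the main result, for arbitrary sets of dates (Theorem \ref{thm:main}). In Section \ref{sec:lv} we deduce sharp bounds over local volatility models, including bounds for options with early exercise (Theorem \ref{thm:lv}). Three technical lemmas are proved in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Potential functions and stochastic orders}
Let $\sP$ be the set of probability measures on $\R$ with a finite first moment. For $\eta\in\sP$, let $\bar\eta$ be the mean, $F_\eta$ the distribution function and $G_\eta$ the left-continuous quantile function. The set $\sI_\eta=\{x:\eta((-\infty,x])\,\eta([x,\infty))>0\}$ is the smallest interval of full measure. The potential functions are
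$$
P_\eta(k)=\int(k-x)^+\eta(dx),\qquad C_\eta(k)=\int(x-k)^+\eta(dx)=P_\eta(k)+\bar\eta-k .
$$
If $u\in(0,1)$ and $x=G_\eta(u)$, then
\begin{equation}\label{eq:quant}
P_\eta(x)=\int_0^u(x-G_\eta(w))\,dw,\qquad C_\eta(x)=\int_u^1(G_\eta(w)-x)\,dw .
\end{equation}

Two measures of equal mass are in convex-decreasing order, $\mu\leq_{cd}\nu$, if $P_\mu\leq P_\nu$. In $\sP$ this is equivalent to $\int_0^uG_\mu\geq\int_0^uG_\nu$ for all $u$. They are in convex order, $\mu\leq_c\nu$, if in addition their first moments agree. By Strassen's theorem \cite{Strassen}, these conditions are equivalent to the existence of a supermartingale coupling and of a martingale coupling, respectively. Jensen's inequality then gives $\int f\,d\mu\leq\int f\,d\nu$ for every integrable $f$ that is convex and non-increasing (respectively, convex) on an interval carrying both measures.

We write a coupling as $\pi=\mu\otimes K$, where $K$ is a kernel with $\mu K=\nu$, and set
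$$
p_K(x,k)=\int(k-y)^+K(x,dy),\qquad q_K(x,k)=\int(y-k)^+K(x,dy).
$$
For a supermartingale kernel, $p_K(x,k)\geq k-x$. Given two couplings of $\mu$ and $\nu$, we write $\pi\preceq\pi'$ if
\begin{equation}\label{eq:order}
\int\one_{\{x>z\}}(k-y)^+d\pi\leq\int\one_{\{x>z\}}(k-y)^+d\pi',\qquad z,k\in\R.
\end{equation}
These integrals determine the coupling, so $\preceq$ is a partial order. Among all supermartingale couplings, $\pi^I$ is the greatest element and $\pi^D$ the least \cite{NS}.

\begin{lemma}\label{lem:order}
Let $\pi\preceq\pi'$, and let $c$ be a Borel function on $S\times\sI_\nu$, where $\mu(S)=1$. Suppose that $|c(x,y)|\leq e(x)+e'(y)$ for finite functions $e\in L^1(\mu)$ and $e'\in L^1(\nu)$. Suppose also that $c(x',\cdot)-c(x,\cdot)$ is convex and non-increasing whenever $x<x'$. Then $\int c\,d\pi\leq\int c\,d\pi'$. If $\pi$ and $\pi'$ are martingale couplings, `non-increasing' may be omitted.
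\end{lemma}

\subsection{Affiliated couplings and diffusions}
\begin{defn}
A probability measure $\pi$ on $\R^2$ is affiliated if
$$
\pi(A\times B')\,\pi(A'\times B)\leq\pi(A\times B)\,\pi(A'\times B')
$$
for all compact intervals with $\max A<\min A'$ and $\max B<\min B'$. We denote by $\Pi_A(\mu,\nu)$ the set of affiliated supermartingale couplings of $\mu$ and $\nu$.
\end{defn}

The definition is symmetric in the two coordinates. See D\"umbgen and M\"osching \cite{DM} for a systematic study of such laws. Call a Borel function $\psi$ on $\R^2$ \emph{oriented} if $\psi(y,y')=-\psi(y',y)$ and $\psi(y,y')\geq0$ for $y<y'$.

\begin{lemma}\label{lem:aff}
The coupling $\mu\otimes K$, with $\nu=\mu K$, is affiliated if and only if, for every oriented $\psi\in L^1(\nu\otimes\nu)$,
$$
(K\otimes K)\psi(x,x')\geq0\quad\text{for }\mu\otimes\mu\text{-a.e. }(x,x')\text{ with }x<x'.
$$
In that case $Kf$ has a non-decreasing version for every non-decreasing $f\in L^1(\nu)$. If $\nu\otimes K'$ is also affiliated, then so is $\mu\otimes KK'$.
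\end{lemma}

By a \emph{diffusion} we mean a real-valued strong Markov process with continuous paths, not necessarily time-homogeneous. Lowther \cite[Lemma 3.2]{Lowther} proved that every diffusion satisfies
\begin{align*}
&\E[U\one_{\{X_s<a,\,d<X_t<e\}}]\;\E[V\one_{\{X_s>a,\,b<X_t<c\}}]\\
&\qquad\leq\E[U\one_{\{X_s<a,\,b<X_t<c\}}]\;\E[V\one_{\{X_s>a,\,d<X_t<e\}}]
\end{align*}
for all $s<t$, all non-negative $\mathcal F_s$-measurable $U,V$, and all real $a$ and $b<c\leq d<e$. Take $U=\one_A(X_s)$ and $V=\one_{A'}(X_s)$, and shrink the open intervals to $B$ and $B'$. This gives the following.

\begin{lemma}[Lowther]\label{lem:lowther}
If $X$ is a diffusion and $s<t$, then the law of $(X_s,X_t)$ is affiliated.
\end{lemma}

\subsection{Regular kernels and Kellerer dilations}\label{sec:dil}
Let $\mu\leq_{cd}\nu$. The following class is a variant of the Lipschitz kernels of Kellerer \cite{Kellerer}. We write $K\in\sK(\mu,\nu)$ if $K$ is a kernel defined at every point of $\sI_\mu$, with $\mu K=\nu$, such that
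\begin{enumerate}
\item[(K1)] $K(x,\cdot)$ is stochastically non-decreasing in $x$;
\item[(K2)] $p_K(x,k)\geq k-x$, and $p_K(\cdot,k)$ is convex and $1$-Lipschitz for each $k$.
\end{enumerate}

\begin{lemma}\label{lem:kernels}
Let $K\in\sK(\mu,\nu)$.
\begin{enumerate}
\item $K(x,\sI_\nu)=1$ for all $x\in\sI_\mu$. If $f\in L^1(\nu)$ is non-negative and monotone, then $Kf$ is finite on $\sI_\mu$.
\item $K$ preserves $1$-Lipschitz functions and convex non-increasing functions. If $\bar\mu=\bar\nu$, then $K(x,\cdot)$ has mean $x$ for every $x\in\sI_\mu$, and $K$ preserves convex functions.
\item If $K'\in\sK(\nu,\rho)$, then $KK'\in\sK(\mu,\rho)$.
\item Every sequence in $\sK(\mu,\nu)$ has a subsequence $(K^N)$ such that $p_{K^N}\to p_{K^\infty}$ pointwise for some $K^\infty\in\sK(\mu,\nu)$. Then $K^Nf\to K^\infty f$ in $L^1(\mu)$ for all $f\in L^1(\nu)$. In particular, affiliation passes to the limit.
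\end{enumerate}
\end{lemma}

Let $\eta\leq_{cd}\nu$, let $\ell\leq P_\nu$ be an affine function, and set $I=\{\ell>P_\eta\}$. The slope of $\ell$ lies in $[0,1]$, and $\ell\leq0$ if the slope is zero. Hence $I$ is empty, a bounded open interval, or a half-line $(c,\infty)$, and in the last case $\ell$ has slope one.

The Kellerer dilation $D_I$ (see \cite[Definition 4.1]{BDN}) fixes each $x\notin I$. It sends $x\in I$ to the two endpoints of $I$, preserving the mean, if $I$ is bounded, and to $c$ if $I=(c,\infty)$. Thus $D_If$ is obtained by replacing $f$ on $I$ with its chord, or with the constant $f(c)$. It follows that $D_I$ preserves monotone functions, $1$-Lipschitz functions and convex non-increasing functions. Also,
\begin{equation}\label{eq:CW}
P_{\eta D_I}=P_\eta\vee\ell .
\end{equation}
Indeed, the potential is unchanged off $I$, and it is affine on $I$, with slope one if $I$ is a half-line.

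\section{The increasing coupling}\label{sec:inc}

Fix $\mu\leq_{cd}\nu$ in $\sP$, and write $F=F_\mu$ and $G=G_\mu$. For $x\in\sI_\mu$ and $k>x$, define
$$
\beta_k(x)=\frac{P_\nu(k)-P_\mu(x)}{k-x},\qquad\beta(x)=\inf_{k>x}\beta_k(x)\in[F(x),1].
$$
Let $\ell_x(k)=P_\mu(x)+\beta(x)(k-x)$ for $k\in\R$. Then $\ell_x\leq P_\mu$ on $(-\infty,x]$ and $\ell_x\leq P_\nu$ on $\R$. So $\ell_x$ is the tangent to $P_\nu$ drawn from the point $(x,P_\mu(x))$. Its first point of contact is
$$
b(x)=\inf\{k\geq x:\ell_x(k)=P_\nu(k)\}\in[x,\infty].
$$
There are three cases:
\begin{itemize}
\item $b(x)=x$, and $P_\mu(x)=P_\nu(x)$;
\item $x<b(x)<\infty$, and $\beta(x)=\beta_{b(x)}(x)$;
\item $b(x)=\infty$, and $\beta(x)=\lim_{k\to\infty}\beta_k(x)=1$.
\end{itemize}

The function $b$ is non-decreasing. Indeed, suppose that $x<x'$ and $b(x')<b(x)$. The affine function $\ell_{x'}-\ell_x$ is non-positive at $x$ and positive at $b(x')>x$, so it has positive slope. If $b(x)<\infty$, this gives $\ell_{x'}>P_\nu$ at $b(x)$. If $b(x)=\infty$, it gives $\beta(x')>1$. Both are impossible.

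For a coupling $\mu\otimes K$ put
$$
H_K(u,k)=\int_u^1p_K(G(w),k)\,dw,\qquad u\in[0,1].
$$
This is the potential function of the part of $\nu$ that remains once the lowest mass $u$ of $\mu$ has been transported. The integral in \eqref{eq:order} equals $H_K(F(z),k)$.

\begin{theorem}\label{thm:inc}
There is a kernel $K^\up\in\sK(\mu,\nu)$ such that $\pi^\up=\mu\otimes K^\up$ belongs to $\Pi_A(\mu,\nu)$ and
$$
\pi\preceq\pi^\up\quad\text{for all }\pi\in\Pi_A(\mu,\nu).
$$
Let $u_k$ be the Lebesgue measure of $\{u\in(0,1):b(G(u))\leq k\}$. Then $H^\up=H_{K^\up}$ is given by
\begin{equation}\label{eq:explicit}
H^\up(u,k)=\begin{cases}
P_\nu(k)-\int_0^u(k-G(w))\,dw,&u\leq u_k,\\[4pt]
H^\up(u_k,k)\exp\Big(-\displaystyle\int_{u_k}^u\frac{dw}{\beta(G(w))-w}\Big),&u>u_k,
\end{cases}
\end{equation}
with the conventions $1/0=\infty$ and $e^{-\infty}=0$.
\end{theorem}

The proof rests on two propositions, which give opposite inequalities.

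\begin{proposition}\label{prop:ineq}
Let $\mu\otimes K\in\Pi_A(\mu,\nu)$. For a.e.\ $u\in(0,1)$, with $x=G(u)$,
$$
(\beta(x)-u)\,p_K(x,k)\geq H_K(u,k)\quad\text{for all }k<b(x).
$$
\end{proposition}

\begin{proposition}\label{prop:constr}
There is $K^\up\in\sK(\mu,\nu)$, with $p^\up=p_{K^\up}$, such that for all $u\in(0,1)$ and $x=G(u)$:
\begin{enumerate}
\item $p^\up(x,k)=k-x$ for $k\geq b(x)$;
\item $(\beta(x)-u)\,p^\up(x,k)\leq H^\up(u,k)$ for all $k\in\R$.
\end{enumerate}
Moreover, $p^\up=\lim_Np_{K^N}$, where each $K^N\in\sK(\mu,\nu)$ is the transition kernel, from time $0$ to time $1$, of a supermartingale diffusion.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
By Lemmas \ref{lem:lowther} and \ref{lem:kernels}(4), $\pi^\up\in\Pi_A(\mu,\nu)$. Fix $k$ and $\mu\otimes K\in\Pi_A(\mu,\nu)$. The function $\Delta(u)=H_K(u,k)-H^\up(u,k)$ is absolutely continuous and $\Delta(0)=0$. For a.e.\ $u$, with $x=G(u)$, we have $\Delta'(u)=p^\up(x,k)-p_K(x,k)$.

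Consider a.e.\ $u$ with $\Delta(u)>0$. If $k\geq b(x)$, then $p_K(x,k)\geq k-x=p^\up(x,k)$. If $k<b(x)$, then
$$
(\beta(x)-u)p_K(x,k)\geq H_K(u,k)>H^\up(u,k)\geq(\beta(x)-u)p^\up(x,k),
$$
and $\beta(x)\geq F(x)\geq u$. In both cases $\Delta'(u)\leq0$. Hence $\Delta\leq0$, which proves the optimality.

The first line of \eqref{eq:explicit} follows from Proposition \ref{prop:constr}(1) and the monotonicity of $b$. Both propositions apply to $K^\up$, so $(\beta(G(u))-u)\,\partial_uH^\up=-H^\up$ for a.e.\ $u>u_k$. Integrating $\partial_u\log H^\up$ up to the first zero of $H^\up(\cdot,k)$ gives the second line.
\end{proof}

\begin{remark}
When $b(x)>x$, equality in the two propositions has the following meaning. The mass at $x=G(u)$ is sent to the left-most part, of mass $\beta(x)-u$, of the remaining target measure, in proportion to that measure. The shadow construction of $\pi^I$ would use the least dispersed part instead.

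On $\{b<\infty\}$ the coupling $\pi^\up$ is a martingale. Conditionally on $b(X)=\infty$, the variables $X$ and $Y$ are independent, since there $\beta=1$ in \eqref{eq:explicit}. So $\pi^\up$ has one change of regime, like $\pi^I$ in \cite{BDNinc}, with the product coupling in place of the antitone one.

For $\mu\leq_c\nu$, the function $b$ is the boundary of the reflected Az\'ema--Yor embedding, which stops a Brownian motion $B$ once $B_t\geq b(\min_{s\leq t}B_s)$; see \cite{Hobson} and \cite[Section 6]{Cox}. We do not use this description.
\end{remark}

\begin{example}\label{ex:unif}
Let $\mu=\frac12(\delta_{-1}+\delta_1)$ and let $\nu$ be uniform on $[-3,3]$. Then $\beta(-1)=2/3$ and $b(-1)=1$, so $K^\up(-1,\cdot)$ is uniform on $[-3,1]$. The left-curtain coupling sends $-1$ to the uniform law on $[-\frac52,\frac12]$. The two conditional variances always add up to $4$. By symmetry, the sharp bounds on $\mathrm{Var}(Y|X=-1)$ are $[\frac43,\frac83]$ for affiliated martingales, against $[\frac34,\frac{13}4]$ for all martingales. In particular, no diffusion generates the left-curtain coupling.
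\end{example}

\subsection{Proofs of Propositions \ref{prop:ineq} and \ref{prop:constr}}
Affiliation enters through the next lemma. Put $B_K(u,k)=\int_0^uq_K(G(w),k)\,dw$.

\begin{lemma}\label{lem:ratio}
Let $\mu\otimes K$ be affiliated. For a.e.\ $u$, with $x=G(u)$, and for all $k_1<k_2$,
\begin{align}
p_K(x,k_1)H_K(u,k_2)&\geq p_K(x,k_2)H_K(u,k_1),\label{eq:ratioP}\\
q_K(x,k_2)B_K(u,k_1)&\geq q_K(x,k_1)B_K(u,k_2).\label{eq:ratioC}
\end{align}
\end{lemma}
\begin{proof}
The function $\psi(y,y')=(k_1-y)^+(k_2-y')^+-(k_2-y)^+(k_1-y')^+$ is oriented. Indeed, it equals $(k_2-k_1)(y'-y)$ if $y<y'<k_1$, and its second term vanishes if $y'\geq k_1$. By Lemma \ref{lem:aff},
$$
p_K(G(u),k_1)\,p_K(G(w),k_2)\geq p_K(G(u),k_2)\,p_K(G(w),k_1)
$$
for a.e.\ $u<w$; this is trivial when $G(u)=G(w)$. Integrating over $w\in(u,1)$ gives \eqref{eq:ratioP} for a.e.\ $u$ and all rational $k_1<k_2$. Continuity extends it to all $k_1<k_2$. Reflection in the origin gives \eqref{eq:ratioC}.
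\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ineq}]
By the supermartingale property and \eqref{eq:quant}, for every $k'$,
\begin{equation}\label{eq:apriori}
H_K(u,k')\leq P_\nu(k')-\int_0^u(k'-G(w))\,dw=P_\nu(k')-P_\mu(x)-u(k'-x).
\end{equation}
If $b(x)=x$ and $k<x$, then $H_K(u,k)\leq H_K(u,x)=0$, and the claim holds.

Otherwise take $k'>k\vee x$. The right-hand side of \eqref{eq:apriori} equals $(\beta_{k'}(x)-u)(k'-x)$. Hence, by \eqref{eq:ratioP},
\begin{align*}
(\beta_{k'}(x)-u)(k'-x)\,p_K(x,k)&\geq H_K(u,k')\,p_K(x,k)\\
&\geq H_K(u,k)\,p_K(x,k')\geq H_K(u,k)\,(k'-x).
\end{align*}
Divide by $k'-x$. Then take $k'=b(x)$, or let $k'\to\infty$ if $b(x)=\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:constr}]
Choose a countable set $E\subseteq\sI_\mu$ such that the points $(z,F(z),\beta(z),b(z))$ with $z\in E$ are dense among those with $z\in\sI_\mu$. This is possible because $\R^3\times(-\infty,\infty]$ is a separable metric space. Let $E_N\uparrow E$ be finite sets.

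\emph{Step 1: the kernels $K^N$.} Write $E_N=\{z_1>\dots>z_r\}$. Consider the sequence of lines $\ell_{z_1},\dots,\ell_{z_r}$, followed by supporting lines of $P_\nu$ at all rational points. Starting from $\mu$, apply the dilations $D_{I_1},D_{I_2},\dots$ associated with these lines in Section \ref{sec:dil}. This defines a Markov chain $(Z_m)_{m\geq0}$ with $Z_0\sim\mu$. By \eqref{eq:CW}, the potential function of $Z_m$ is the maximum of $P_\mu$ and the first $m$ lines. It increases to $P_\nu$.

Let $p_m(x,k)=\E[(k-Z_m)^+|Z_0=x]$. This function is non-decreasing in $m$. It is convex, non-increasing and $1$-Lipschitz in $x$, and for $x\in\sI_\mu$,
$$
(k-x)^+\leq p_m(x,k)\leq P_\nu(k)/F(x).
$$
The upper bound tends to zero as $k\to-\infty$. So, from each starting point $x\in\sI_\mu$, the chain is a supermartingale with uniformly integrable negative parts. It converges a.s.\ to some $Z_\infty$, and $p_m(x,k)\to\E[(k-Z_\infty)^+|Z_0=x]$. Let $K^N(x,\cdot)$ be the law of $Z_\infty$ given $Z_0=x$. Then $K^N\in\sK(\mu,\nu)$.

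The chain embeds in a diffusion, with step $m$ performed during $[1-2^{1-m},1-2^{-m}]$. If $I_m$ is bounded, run a new Brownian motion until it leaves $I_m$, on a deterministic clock that maps this time interval onto $[0,\infty]$. If $I_m=(c,\infty)$, move from $x$ along the path $x-\theta(x-c)^+$, $\theta\in[0,1]$. Each piece is continuous and strong Markov, and the pieces are joined at deterministic times. The resulting supermartingale has uniformly integrable negative parts. It therefore extends continuously to time $1$, as a supermartingale, with value $Z_\infty$.

\emph{Step 2: properties at $z=z_j\in E_N$.} For $i\leq j$ we have $\ell_{z_i}\leq P_\mu$ on $(-\infty,z]$, so $I_i\subseteq(z,\infty)$. Thus, up to step $j$, a particle that starts in $(-\infty,z]$ does not move, and one that starts above $z$ stays in $[z,\infty)$.

The potential function of $Z_j$ lies above $\ell_z$ and agrees with it at $z$. Hence $\PP(Z_j\leq z)\geq\beta(z)$, and therefore
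$$
\PP(Z_0>z,\,Z_j=z)\geq\beta(z)-F(z).
$$
The chain started at $z$ is still at $z$ after step $j$. So the law of $Z_\infty$ given $Z_j=z$ is $K^N(z,\cdot)$, and the Markov property gives
\begin{equation}\label{eq:merge}
\int_{(z,\infty)}p_{K^N}(x,k)\,\mu(dx)\geq(\beta(z)-F(z))\,p_{K^N}(z,k),\qquad k\in\R.
\end{equation}

Suppose that $b(z)<\infty$. From step $j$ onwards the potential function equals $P_\nu$ at $b(z)$, so no later interval $I_m$ contains $b(z)$. The chain started at $z$ therefore stays in $(-\infty,b(z)]$. It is moved only by dilations of bounded intervals, which preserve the mean. Consequently
\begin{equation}\label{eq:cap}
p_{K^N}(z,k)=k-z,\qquad k\geq b(z).
\end{equation}

\emph{Step 3: the limit.} By Lemma \ref{lem:kernels}(4), a subsequence of $(K^N)$ converges to some $K^\up\in\sK(\mu,\nu)$. It satisfies \eqref{eq:merge} and \eqref{eq:cap} for all $z\in E$. By the choice of $E$, the continuity of $p^\up$ and the $\mu$-integrability of $p^\up(\cdot,k)$, it satisfies them for all $z\in\sI_\mu$. This gives (1). For $x=G(u)$,
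$$
H^\up(u,k)=(F(x)-u)\,p^\up(x,k)+\int_{(x,\infty)}p^\up(\cdot,k)\,d\mu,
$$
so (2) follows from \eqref{eq:merge}.
\end{proof}

\section{The decreasing coupling}\label{sec:dec}

Suppose first that $\mu\leq_c\nu$. Reflect both measures in the origin, take the kernel of Theorem \ref{thm:inc}, and reflect back. This gives a martingale kernel $K^\dn$, and $\mu\otimes K^\dn$ is affiliated. Put-call parity shows that $K^\dn\in\sK(\mu,\nu)$.

The reflected versions of $\beta_k$, $\beta$ and $b$ are
$$
\alpha_k(x)=\frac{C_\nu(k)-C_\mu(x)}{x-k}\quad(k<x),\qquad\alpha(x)=\inf_{k<x}\alpha_k(x),
$$
and $a(x)=\sup\{k\leq x:C_\nu(k)=C_\mu(x)+\alpha(x)(x-k)\}\in[-\infty,x]$. Write $p^\dn=p_{K^\dn}$ and $q^\dn=q_{K^\dn}$. By Proposition \ref{prop:constr}, for a.e.\ $u$ and $x=G_\mu(u)$,
\begin{equation}\label{eq:refl}
p^\dn(x,k)=0\ \ (k\leq a(x)),\qquad(\alpha(x)-1+u)\,q^\dn(x,k)\leq B_{K^\dn}(u,k)\ \ (k\in\R).
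\end{equation}

A supermartingale is not reflected into a supermartingale, so the general case $\mu\leq_{cd}\nu$ needs a separate argument. Let $G=G_\mu$ and
$$
W(u)=\int_u^1(G-G_\nu),\qquad\sC=\Big\{u\in[0,1]:W(u)=\max_{v\geq u}W(v)\Big\}.
$$
The set $\sC$ is closed and contains $0$ and $1$. Define $G^*=G_\nu$ on $\sC$ and $G^*=G$ off $\sC$. Let $U$ be uniform on $(0,1)$, and let $\mu^*$ be the law of $G^*(U)$.

\begin{lemma}\label{lem:sun}
$G^*$ is non-decreasing, $G^*\leq G$ a.e., and $\mu^*\leq_c\nu$. Moreover, $\int_u^1G^*=\int_u^1G_\nu$ for $u\in\sC$.
\end{lemma}
\begin{proof}
Let $(u_1,u_2)$ be a component of $[0,1]\setminus\sC$. The running maximum is constant there, so $W<W(u_1)=W(u_2)$ on $(u_1,u_2)$. Since $W'=G_\nu-G$, this forces $G(u_1+)\geq G_\nu(u_1+)$ if $u_1>0$, and $G(u_2-)\leq G_\nu(u_2-)$ if $u_2<1$. Hence $G^*$ is non-decreasing.

At a.e.\ $u\in\sC$ we have $W'(u)\leq0$, that is, $G_\nu(u)\leq G(u)$. Finally, $G^*-G_\nu$ has integral zero over each component. So $\int_u^1(G^*-G_\nu)$ vanishes for $u\in\sC$, and equals $W(u)-W(u_2)<0$ for $u\in(u_1,u_2)$.
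\end{proof}

Now let $K^\dn$ be the kernel associated with the pair $(\mu^*,\nu)$. Define $\pi^\dn$ to be the law of $(G(U),Y)$, where $Y$ has law $K^\dn(G^*(U),\cdot)$ given $U$. If $\mu\leq_c\nu$, then $\mu^*=\mu$ and $\pi^\dn=\mu\otimes K^\dn$.

\begin{theorem}\label{thm:dec}
Let $\mu\leq_{cd}\nu$. Then $\pi^\dn\in\Pi_A(\mu,\nu)$, and $\pi^\dn\preceq\pi$ for all $\pi\in\Pi_A(\mu,\nu)$.
\end{theorem}

\begin{proof}
The coupling $\pi^\dn$ is a supermartingale because $G^*\leq G$. It is affiliated by Lemma \ref{lem:aff}, because $G(u)<G(u')$ implies $G^*(u)\leq G^*(u')$.

Fix $\pi=\mu\otimes K\in\Pi_A(\mu,\nu)$, and let $M(u)\leq G(u)$ be the mean of $K(G(u),\cdot)$. Set
$$
A(u,k)=\int_0^up_K(G(w),k)\,dw,\qquad A^\dn(u,k)=\int_0^up^\dn(G^*(w),k)\,dw .
$$
Write $B=B_K$ and $B^\dn(u,k)=\int_0^uq^\dn(G^*(w),k)\,dw$. Fix $k$. It suffices to show that $\Delta(u)=A(u,k)-A^\dn(u,k)\leq0$ for all $u$. By put-call parity,
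\begin{equation}\label{eq:parity}
B(u,k)-B^\dn(u,k)=\Delta(u)+d(u),\qquad d(u)=\int_0^u(M-G^*)=\int_u^1(G^*-M).
\end{equation}

\emph{Step 1: $u\in\sC$.} Under $\pi^\dn$ we have $\E[Y\one_{\{U\leq u\}}]=\int_0^uG_\nu$. The only part of $\nu$ with mass $u$ and this first moment is the left-most one. Hence $A^\dn(u,k)=\int_0^u(k-G_\nu)^+\geq A(u,k)$.

\emph{Step 2: bounds on a component $(u_1,u_2)$ of $[0,1]\setminus\sC$.} Let $u\in(u_1,u_2)$ and $x=G(u)=G^*(u)$. We have $d(u)\geq0$, because $M\leq G^*$ a.e.\ on $(u,u_2)$ and $\int_{u_2}^1M\leq\int_{u_2}^1G_\nu=\int_{u_2}^1G^*$. Since $A(u,k')\leq P_\nu(k')$, parity and \eqref{eq:quant} give, for a.e.\ such $u$ and every $k'$,
\begin{equation}\label{eq:apriori2}
B(u,k')\leq P_\nu(k')-uk'+\int_0^uM=C_\nu(k')-C_{\mu^*}(x)-(1-u)(x-k')+d(u).
\end{equation}
Put $s_{k'}=\alpha_{k'}(x)-1+u$ and $s=\alpha(x)-1+u\geq0$, computed for the pair $(\mu^*,\nu)$. For $k'<x$ the right-hand side of \eqref{eq:apriori2} is $s_{k'}(x-k')+d(u)$.

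\emph{Step 3: $\Delta'\geq0$ a.e.\ on $(u_1,u_2)\cap\{\Delta>0\}$.} We must show that $p_K(x,k)\geq p^\dn(x,k)$. By \eqref{eq:refl} this is clear if $k\leq a(x)$, so let $k>a(x)$. By \eqref{eq:parity} and \eqref{eq:refl},
\begin{equation}\label{eq:low}
B(u,k)\geq s\,q^\dn(x,k)+\Delta(u)+d(u)>d(u).
\end{equation}
If $a(x)=x$, then $C_\nu(x)=C_{\mu^*}(x)$, and \eqref{eq:apriori2} gives $B(u,k)\leq B(u,x)\leq d(u)$. This contradicts \eqref{eq:low}, so $a(x)<x$.

Choose $k'<k\wedge x$ such that $s_{k'}q^\dn(x,k)<s\,q^\dn(x,k)+\Delta(u)$. We can take $k'=a(x)$ if this is finite, and $k'$ sufficiently negative otherwise. Let $\rho=B(u,k)/B(u,k')\in(0,1]$. By \eqref{eq:apriori2} and \eqref{eq:low},
$$
\rho\,s_{k'}(x-k')+\rho\,d(u)\geq B(u,k)>s_{k'}q^\dn(x,k)+d(u).
$$
As $d(u)\geq0$ and $s_{k'}\geq0$, we conclude that $\rho(x-k')\geq q^\dn(x,k)$. On the other hand, \eqref{eq:ratioC} gives $q_K(x,k)\geq\rho\,q_K(x,k')\geq\rho(M(u)-k')$. Using $M(u)\leq x$,
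\begin{align*}
p_K(x,k)=q_K(x,k)+k-M(u)&\geq k-k'-(1-\rho)(M(u)-k')\\
&\geq k-x+\rho(x-k')\geq k-x+q^\dn(x,k)=p^\dn(x,k).
\end{align*}

By Step 1, $\Delta(u_2)\leq0$. Step 3 then shows that $\Delta\leq0$ on $(u_1,u_2)$.
\end{proof}

\begin{remark}
By Step 1, $\pi^\dn$ is the Hoeffding--Fr\'echet coupling on the quantile levels in $\sC$. It is a martingale on each of the remaining intervals. The same alternation of regimes occurs for $\pi^D$. The running maximum of $W$, read from right to left, is the function $c(\cdot)$ used in \cite[Sections 5 and 6]{BDN} to locate the martingale points.
\end{remark}

\section{Arbitrarily many marginals}\label{sec:multi}

Let $T\subseteq\R$, and let $(\mu_t)_{t\in T}$ be a family in $\sP$ with $\mu_s\leq_{cd}\mu_t$ for $s<t$. Let $\sA$ be the set of laws on $\R^T$ of Markov supermartingales $X$ such that $X_t\sim\mu_t$ and $(X_s,X_t)$ is affiliated for all $s<t$. By Lemma \ref{lem:lowther}, $\sA$ contains the restriction to $T$ of every supermartingale diffusion with these marginals.

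Given dates $t_0<\dots<t_n$ in $T$, write $\mu_i=\mu_{t_i}$, $X_i=X_{t_i}$ and $\sI_i=\sI_{\mu_i}$. A Borel function $c$ on $\sI_0\times\dots\times\sI_n$ is \emph{dominated} if $|c(x)|\leq\sum_i(e_i(x_i)+e_i'(x_i))$, where $e_i,e_i'\in L^1(\mu_i)$ are finite, non-negative and monotone. An \emph{increment} of $c$ in $x_i$ is a difference $c(\dots,x_i',\dots)-c(\dots,x_i,\dots)$ with $x_i<x_i'$. A function is \emph{directionally convex} if it is supermodular and convex in each variable; see Shaked and Shanthikumar \cite{SS}.

\begin{defn}
A dominated function $c$ is a martingale Spence--Mirrlees payoff if, for each $i<n$ and all values of $x_0,\dots,x_{i-1}$, its increments in $x_i$ are directionally convex in $(x_{i+1},\dots,x_n)$. It is a supermartingale Spence--Mirrlees payoff if these increments are also non-increasing in $(x_{i+1},\dots,x_n)$.
\end{defn}

For smooth $c$ these are the conditions in \eqref{eq:smooth}.

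\begin{example}
Subject to domination, the following are martingale Spence--Mirrlees payoffs:
\begin{itemize}
\item $\sum_{i<j}c_{ij}(x_i,x_j)$ with $\partial_x\partial_y^2c_{ij}\geq0$;
\item the discretely sampled variance swap $\sum_i\log^2(x_{i+1}/x_i)$, for positive prices;
\item the corridor variance swap $\sum_i\one_{\{x_i>z\}}(x_{i+1}-x_i)^2$;
\item the Asian payoff $\varphi(\sum_iw_ix_i)$, with $w_i\geq0$ and $\varphi'$ convex.
\end{itemize}
\end{example}

For a finite set $R\subseteq T$, let $\PP^R$ be the law of the Markov chain indexed by $R$ that moves between consecutive dates by the kernels of Theorem \ref{thm:inc}. We can now state our main result.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is a unique $\PP^\up\in\sA$ such that $\E^\PP[c]\leq\E^{\PP^\up}[c]$ for all $\PP\in\sA$, all finite sets of dates and all supermartingale Spence--Mirrlees payoffs $c$.
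\item If $T$ is finite, then $\PP^\up=\PP^T$. In general $\PP^R\to\PP^\up$ in finite-dimensional distributions, along the finite sets $R$ directed by inclusion. For $c$ as in (1), $\E^{\PP^R}[c]$ is non-increasing in $R$.
\item Suppose that $\bar\mu_t$ is constant. Then there is a unique $\PP^\dn\in\sA$ such that
$$
\E^{\PP^\dn}[c]\leq\E^\PP[c]\leq\E^{\PP^\up}[c]
$$
for all $\PP\in\sA$ and all martingale Spence--Mirrlees payoffs $c$. It is obtained as in (2) from the kernels $K^\dn$.
\end{enumerate}
\end{theorem}

We use two propositions. The first relies on monotonicity of the competitor backwards in time. The second relies on convexity of the optimiser forwards in time, in the spirit of the theory of stochastic convexity \cite{SS}. In both, $K\in\sK(\mu_i,\mu_{i+1})$, the function $c$ of $(x_0,\dots,x_{i+1})$ is dominated, and
$$
(Kc)(x_0,\dots,x_i)=\int c(x_0,\dots,x_i,y)\,K(x_i,dy).
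$$
By Lemma \ref{lem:kernels}(1) and (K1), $Kc$ is well defined and dominated.

\begin{proposition}\label{prop:replace}
Let $\PP\in\sA$, and let $\pi$ be the law of $(X_i,X_{i+1})$. Suppose that the increments of $c$ in each of $x_0,\dots,x_i$ are convex and non-increasing in $x_{i+1}$. If $\pi\preceq\mu_i\otimes K$, then
$$
\E^\PP[c(X_0,\dots,X_{i+1})]\leq\E^\PP[(Kc)(X_0,\dots,X_i)].
$$
If $\mu_i\otimes K\preceq\pi$, the reverse inequality holds. If $\bar\mu_i=\bar\mu_{i+1}$, `non-increasing' may be omitted.
\end{proposition}

\begin{proposition}\label{prop:back}
If $c$ is a supermartingale Spence--Mirrlees payoff, then so is $Kc$. If $\bar\mu_i=\bar\mu_{i+1}$, the same holds for martingale Spence--Mirrlees payoffs.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a comparison.} Let $\PP\in\sA$ and $K_i\in\sK(\mu_i,\mu_{i+1})$ for $i<n$. Suppose that the law of $(X_i,X_{i+1})$ is $\preceq\mu_i\otimes K_i$ for each $i$. Given a supermartingale Spence--Mirrlees payoff $c$, set $c_n=c$ and $c_i=K_ic_{i+1}$. By Proposition \ref{prop:back}, each $c_i$ is such a payoff. Proposition \ref{prop:replace} then gives
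\begin{equation}\label{eq:chain}
\E^\PP[c_n]\leq\E^\PP[c_{n-1}]\leq\dots\leq\int c_0\,d\mu_0 .
\end{equation}
The last term is the expectation of $c$ for the Markov chain with kernels $K_i$. If the means are constant, the same holds for martingale Spence--Mirrlees payoffs.

\emph{Step 2: finite $T$.} By Lemma \ref{lem:aff}, $\PP^T\in\sA$. By Theorem \ref{thm:inc} and \eqref{eq:chain} it is optimal. Here we use that a Spence--Mirrlees payoff remains one when regarded as a function of more dates.

\emph{Step 3: general $T$.} For $s<t$ in $R$, let $K^R_{st}\in\sK(\mu_s,\mu_t)$ be the transition kernel of $\PP^R$. If $R\subseteq R'$, the restriction of $\PP^{R'}$ to $R$ is a competitor in Step 2. So $\E^{\PP^R}[c]$ is non-increasing in $R$. The function $\one_{\{x_s>z\}}(k-x_t)^+$ is a supermartingale Spence--Mirrlees payoff, and therefore $\mu_s\otimes K^R_{st}$ is non-increasing in $R$ for the order $\preceq$.

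By Lemma \ref{lem:kernels}(4), the set $\{\mu_s\otimes K:K\in\sK(\mu_s,\mu_t)\}$ is weakly compact and metrisable, and $K\mapsto Kf\in L^1(\mu_s)$ is continuous on it for each $f\in L^1(\mu_t)$. The integrals in \eqref{eq:order} are thus continuous on this set, and they separate its points. Hence there is $K_{st}\in\sK(\mu_s,\mu_t)$ with
$$
K^R_{st}f\to K_{st}f\quad\text{in }L^1(\mu_s),\qquad f\in L^1(\mu_t).
$$
The coupling $\mu_s\otimes K_{st}$ is affiliated. Strong convergence of contractions is compatible with products, so $K_{st}=K_{sr}K_{rt}$ on $L^1(\mu_t)$ for $s<r<t$. By Kolmogorov's theorem these kernels define a Markov law $\PP^\up\in\sA$, and $\PP^R\to\PP^\up$ in finite-dimensional distributions.

Let $\PP\in\sA$. By Step 2, the law of $(X_s,X_t)$ under $\PP$ is $\preceq\mu_s\otimes K^R_{st}$ for every $R\supseteq\{s,t\}$. Hence it is $\preceq\mu_s\otimes K_{st}$. Applying \eqref{eq:chain} with $K_i=K_{t_it_{i+1}}$ proves that $\PP^\up$ is optimal.

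\emph{Step 4: uniqueness and the minimiser.} Two simultaneous optimisers give the same value to the integrals in \eqref{eq:order}, so they have the same two-date laws. Being Markov, they coincide. If the means are constant, reflection in the origin maps $\sA$ onto the corresponding class for the reflected marginals. Also $-c(-x)$ is a martingale Spence--Mirrlees payoff whenever $c(x)$ is. This gives (3).
\end{proof}

\begin{remark}
The assumption in (3) cannot be dropped: for supermartingales there may be no simultaneous minimiser. Let $\mu_0,\mu_1$ be the measures of Example \ref{ex:unif}. Let $\mu_2$ be the image of $\mu_1$ under $\varphi(y)=(y+3)^2/12-3$, which is increasing on $[-3,3]$ and satisfies $\varphi(y)\leq y\wedge0$ there.

A simultaneous minimiser would use $\pi^\dn$ in both steps, so $X_2=\varphi(X_1)$ and $\mathrm{Var}(X_1|X_0=1)=4/3$. But then $\E[\one_{\{X_0>0\}}(-X_2)^+]$ is a strictly decreasing function of this variance. It becomes smaller if the first step is replaced by $\pi^\up$.
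\end{remark}

\begin{remark}
Suppose that $T=[0,1]$, the means are constant and $t\mapsto\mu_t$ is weakly continuous. Lowther \cite{LowtherFit} showed that there is a unique almost-continuous martingale diffusion with these marginals. Its two-date laws are affiliated by \cite[Lemma 3.2]{Lowther}, so its prices lie between our bounds for each finite $R$. Theorem \ref{thm:main} needs no continuity in $t$, and it also selects a canonical process for supermartingales, whose drift is not determined by the marginals. The passage to the limit along all finite sets of dates is modelled on the construction of the Markov-quantile process by Boubel and Juillet \cite{BoJu}.
\end{remark}

\subsection{Proofs of Propositions \ref{prop:replace} and \ref{prop:back}}
\begin{proof}[Proof of Proposition \ref{prop:replace}]
Let $j<i$. Apply Lemma \ref{lem:aff} to $(X_{j+1},X_j)$ and to the indicators of rational half-lines. It shows that the conditional law of $X_j$ given $X_{j+1}=x$ is stochastically non-decreasing in $x$ on a set of full measure. Let $\Psi_j(x,\cdot)$ be its quantile function.

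By the Markov property, we may realise the chain backwards as $X_j=\Psi_j(X_{j+1},\xi_j)$ for $j<i$. Here the $\xi_j$ are independent uniform variables, independent of $(X_i,X_{i+1})$. Thus $(X_0,\dots,X_i)=\Theta(X_i,\xi)$. By Fubini's theorem, for a.e.\ $\xi$ every coordinate of $\Theta(\cdot,\xi)$ is non-decreasing on a Borel set $S_\xi$ of full $\mu_i$-measure.

Put $c_\xi(x,y)=c(\Theta(x,\xi),y)$. For $x<x'$ in $S_\xi$, the difference $c_\xi(x',\cdot)-c_\xi(x,\cdot)$ is a sum of increments of $c$ in the variables $x_0,\dots,x_i$. It is therefore convex and non-increasing (or only convex, under the weaker assumption). Since $c$ is dominated, the integrability condition of Lemma \ref{lem:order} holds for a.e.\ $\xi$. Apply that lemma to $c_\xi$ and integrate over $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:back}]
Fix $j<i$ and the variables $x_0,\dots,x_{j-1}$. Let $\phi(x_{j+1},\dots,x_i,y)$ be an increment of $c$ in $x_j$. It is directionally convex and non-increasing, and we must show the same for $K\phi$.

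By (K1), $K\phi$ is non-increasing. Convexity and supermodularity in the variables $x_{j+1},\dots,x_{i-1}$ are preserved by integration. An increment of $\phi$ in one of these variables is non-decreasing in $x_i$ and in $y$. By (K1), the corresponding increment of $K\phi$ is non-decreasing in $x_i$.

It remains to prove convexity in $x_i$. Fix the other variables and set $\Phi(x,z)=\int\phi(x,y)K(z,dy)$. This function is convex in $x$. It is convex in $z$ by Lemma \ref{lem:kernels}(2), and supermodular by (K1). Let $V,V'$ be independent copies of a two-valued random variable in $\sI_i$. Supermodularity and then separate convexity give
$$
\E[\Phi(V,V)]\geq\E[\Phi(V,V')]\geq\Phi(\E[V],\E[V]).
$$
Hence $K\phi(x)=\Phi(x,x)$ is convex. If $\bar\mu_i=\bar\mu_{i+1}$, then $K$ preserves all convex functions, and the monotonicity of $\phi$ is not needed.
\end{proof}

\section{Sharp bounds for local volatility models}\label{sec:lv}

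Let $T=\{t_0<\dots<t_n\}$. Let $\sD$ be the set of supermartingale diffusions on $[t_0,t_n]$ with $X_{t_i}\sim\mu_i$ for all $i$. If the means are equal, its elements are martingales. They are the local volatility models calibrated to the given maturities, with $X$ the discounted price. We impose no smoothness, boundedness or ellipticity on the volatility.

For $\PP\in\sA$ and strikes $\mathbf k=(k_0,\dots,k_n)$, the price of the Bermudan put is
$$
V(\PP,\mathbf k)=\sup_\tau\E^\PP[(k_\tau-X_\tau)^+],
$$
where $\tau$ ranges over stopping times with values in $\{0,\dots,n\}$. For a diffusion, the Markov property shows that this value is unchanged if the holder observes the whole path. We write $V(X,\mathbf k)$ for it.

Let $\kappa:[t_0,t_n]\to\R$ be a continuous non-increasing discounted strike. The price of the American put is $\mathrm{Am}(X)=\sup_\tau\E[(\kappa(\tau)-X_\tau)^+]$, over $[t_0,t_n]$-valued stopping times of $X$. Bounds for such options over \emph{all} martingales were studied by Hobson and Norgilas \cite{HN} and, recently, in \cite{Berm,Misir}.

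\begin{theorem}\label{thm:lv}
For every continuous supermartingale Spence--Mirrlees payoff, $\sup_{X\in\sD}\E[c]=\E^{\PP^\up}[c]$. If $\mu_0\leq_c\dots\leq_c\mu_n$, then the following hold.
\begin{enumerate}
\item For every continuous martingale Spence--Mirrlees payoff,
$$
\inf_{X\in\sD}\E[c]=\E^{\PP^\dn}[c],\qquad\sup_{X\in\sD}\E[c]=\E^{\PP^\up}[c].
$$
\item For every $\mathbf k$,
$$
\inf_{X\in\sD}V(X,\mathbf k)=V(\PP^\dn,\mathbf k),\qquad\sup_{X\in\sD}V(X,\mathbf k)=V(\PP^\up,\mathbf k).
$$
\item Let $\mathbf k^-=(\kappa(t_0),\dots,\kappa(t_n))$ and $\mathbf k^+=(\kappa(t_0),\kappa(t_0),\kappa(t_1),\dots,\kappa(t_{n-1}))$. Then
$$
\inf_{X\in\sD}\mathrm{Am}(X)=V(\PP^\dn,\mathbf k^-),\qquad\sup_{X\in\sD}\mathrm{Am}(X)=V(\PP^\up,\mathbf k^+).
$$
\end{enumerate}
\end{theorem}

Thus two chains, which depend only on the marginals, give both bounds for all these claims, for every strike and every non-negative interest rate. The proof needs one more comparison.

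\begin{proposition}\label{prop:berm}
If $\mu_0\leq_c\dots\leq_c\mu_n$, then $V(\PP^\dn,\mathbf k)\leq V(\PP,\mathbf k)\leq V(\PP^\up,\mathbf k)$ for all $\PP\in\sA$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lv}]
By Lemma \ref{lem:lowther}, Theorem \ref{thm:main} and Proposition \ref{prop:berm}, the quantities in the first assertion and in (1) and (2) are bounds. We show that they are sharp.

Concatenate the diffusions of Proposition \ref{prop:constr}, one on each interval $[t_i,t_{i+1}]$. This gives $X^N\in\sD$ whose kernels satisfy $K_i^Nf\to K_i^\up f$ in $L^1(\mu_i)$ for all $f\in L^1(\mu_{i+1})$. Hence the law of $X^N$ on $T$ converges weakly to $\PP^\up$. The marginals are fixed, so dominated payoffs are uniformly integrable, and $\E[c(X^N)]\to\E^{\PP^\up}[c]$ for continuous $c$. By backward induction the Bermudan value functions converge in $L^1(\mu_i)$, so $V(X^N,\mathbf k)\to V(\PP^\up,\mathbf k)$. Reflection gives the same statements for $\PP^\dn$.

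We turn to (3). Clearly $\mathrm{Am}(X)\geq V(X,\mathbf k^-)$. Given $\tau$, let $t_\sigma$ be the first date in $T$ with $t_\sigma\geq\tau$. Then $\kappa(\tau)\leq k_\sigma^+$, so optional sampling and Jensen's inequality give $\mathrm{Am}(X)\leq V(X,\mathbf k^+)$. In view of (2), it remains to approach each of these two values without changing the law of $X$ on $T$.

Let $\omega$ be the modulus of continuity of $\kappa$, and let $\varepsilon>0$ be small. Change time deterministically so that $X$ moves only during the intervals $[t_{i-1},t_{i-1}+\varepsilon]$. Exercising at $t_0$ or at the times $t_{i-1}+\varepsilon$ shows that $\mathrm{Am}(X)\geq V(X,\mathbf k^+)-\omega(\varepsilon)$.

Alternatively, let $X$ move only during the intervals $[t_i-\varepsilon,t_i]$. Given $\tau$, let $\sigma$ be the largest $i$ with $t_i-\varepsilon\leq\tau$. Since $X$ is constant on $[t_i,t_{i+1}-\varepsilon]$, the time $t_\sigma$ is a stopping time and $X_\tau=\E[X_{t_\sigma}|\mathcal F_\tau]$. Also $\kappa(\tau)\leq k^-_\sigma+\omega(\varepsilon)$. Hence $\mathrm{Am}(X)\leq V(X,\mathbf k^-)+\omega(\varepsilon)$.
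\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:berm}]
Let $K_i$ be the kernels of $\PP$. The value functions are $v_n(x)=(k_n-x)^+$ and $v_i(x)=(k_i-x)^+\vee K_iv_{i+1}(x)$. Put $w_i(x)=x+K_iv_{i+1}(x)$. By the martingale property,
$$
w_i=K_i(\mathrm{id}+v_{i+1}),\qquad\mathrm{id}+v_i=k_i\vee w_i .
$$
By backward induction and Lemma \ref{lem:aff}, we can choose each $w_i$ to be non-decreasing. An optimal rule is $\tau=\min\{i<n:w_i(X_i)\leq k_i\}$, with $\min\emptyset=n$. For this rule, $\one_{\{\tau>i\}}$ is a non-decreasing function of $(X_0,\dots,X_i)$.

Let $v_i^\up$ and $v_i^\dn$ be the value functions of $\PP^\up$ and $\PP^\dn$. They are convex and Lipschitz by Lemma \ref{lem:kernels}(2). Apply Proposition \ref{prop:replace} to $c=\one_{\{\tau>i\}}v^\up_{i+1}(x_{i+1})$, using Theorem \ref{thm:inc}. This gives
\begin{align*}
V(\PP,\mathbf k)-V(\PP^\up,\mathbf k)&\leq\E^\PP[v^\up_\tau(X_\tau)-v^\up_0(X_0)]\\
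&=\sum_{i<n}\E^\PP\big[\one_{\{\tau>i\}}\big(v^\up_{i+1}(X_{i+1})-v^\up_i(X_i)\big)\big]\\
&\leq\sum_{i<n}\E^\PP\big[\one_{\{\tau>i\}}(K_i^\up v^\up_{i+1}-v^\up_i)(X_i)\big]\leq0 .
\end{align*}

For the lower bound, let $\tau$ be the corresponding optimal rule for $\PP^\dn$, and use it under $\PP$. Then $v^\dn_\tau(X_\tau)=(k_\tau-X_\tau)^+$, and $v_i^\dn(X_i)=K_i^\dn v^\dn_{i+1}(X_i)$ on $\{\tau>i\}$. By Theorem \ref{thm:dec} and the reverse inequality in Proposition \ref{prop:replace}, the same telescoping sum gives $\E^\PP[(k_\tau-X_\tau)^+]\geq V(\PP^\dn,\mathbf k)$.
\end{proof}

\appendix
\section{Proofs of Section \ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:order}]
For each $z$, the measures $\pi((z,\infty)\times\cdot)$ and $\pi'((z,\infty)\times\cdot)$ are in convex-decreasing order. For martingale couplings they are in convex order. So the claim holds for $\one_{\{x>z\}}f(y)$ whenever $f\in L^1(\nu)$ is convex and non-increasing (respectively, convex).

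Fix $x_0\in S$. Subtracting $c(x_0,y)$, we may assume that $c(x,\cdot)$ is concave for $x\leq x_0$ and convex for $x>x_0$. Take a refining sequence of finite partitions of $\R$ into right-closed intervals that generates the Borel sets and has $x_0$ as a cut point. Let $c_m(x,y)$ be the $\mu$-average of $c(\cdot,y)$ over the cell of the $m$-th partition containing $x$. For $\mu$-a.e.\ $x$,
$$
c_m(x,y)=f_0(y)+\sum_j\one_{\{x>z_j\}}f_j(y),
$$
where $f_0\in L^1(\nu)$, and each $f_j$ in the sum is an average of increments of $c$. Hence $\int c_m\,d\pi\leq\int c_m\,d\pi'$.

Choose a countable dense subset of $\sI_\nu$ that contains any endpoints belonging to $\sI_\nu$. By martingale convergence, for $\mu$-a.e.\ $x$ we have $c_m(x,y)\to c(x,y)$ for all $y$ in this set. By convexity or concavity, the convergence extends to all $y\in\sI_\nu$. Finally, $|c_m|$ is bounded by a conditional expectation of $e$ plus a fixed integrable function of $y$. So $(c_m)$ is uniformly integrable under both couplings, and we may pass to the limit.
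\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:aff}]
Let $(X,Y)$ and $(X',Y')$ be independent with law $\mu\otimes K$. Let $\Lambda$ and $\Lambda'$ be the laws of $(X,X',Y,Y')$ and $(X,X',Y',Y)$. Affiliation says that $\Lambda\geq\Lambda'$ on the compact boxes contained in the open set $O=\{x<x',\,y<y'\}$.

Every open subset of $O$ is a countable disjoint union of half-open boxes, each of which is an increasing union of such compact boxes. By outer regularity, affiliation is thus equivalent to $\Lambda\geq\Lambda'$ on all Borel subsets of $O$. For oriented $\psi$ and Borel $E\subseteq\{x<x'\}$,
$$
\int_E(K\otimes K)\psi\,d(\mu\otimes\mu)=\int_{E\times\{y<y'\}}\psi\,d(\Lambda-\Lambda').
$$
This proves necessity. For sufficiency take $\psi=\one_{B\times B'}-\one_{B'\times B}$ and $E=A\times A'$.

With $\psi(y,y')=f(y')-f(y)$ we obtain $Kf(x)\leq Kf(x')$ for a.e.\ $x<x'$. The essential supremum of $Kf$ over $(-\infty,x]$ is then a non-decreasing version of $Kf$. Lastly, $(K'\otimes K')\psi$ agrees $\nu\otimes\nu$-a.e.\ with an oriented function, which gives the claim about $KK'$.
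\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
(1) For non-negative monotone $f$, (K1) gives
\begin{equation}\label{eq:mon}
Kf(x)\leq\frac{\int f\,d\nu}{\mu((-\infty,x])\wedge\mu([x,\infty))}.
\end{equation}
Applying this to the indicators of the two components of $\R\setminus\sI_\nu$ shows that $K(x,\sI_\nu)=1$.

(2) The mean of $K(x,\cdot)$ is $m(x)=\lim_{k\to\infty}(k-p_K(x,k))$. By (K2), $m$ is concave and $1$-Lipschitz, and $m(x)\leq x$. If $\bar\mu=\bar\nu$, then $m(x)=x$ for $\mu$-a.e.\ $x$, and so on all of $\sI_\mu$ by concavity.

For $x<x'$ and $1$-Lipschitz $f$, the monotone coupling of $K(x,\cdot)$ and $K(x',\cdot)$ gives $|Kf(x')-Kf(x)|\leq m(x')-m(x)\leq x'-x$. Convexity of $p_K(\cdot,k)$ means that
$$
K(\theta x+(1-\theta)x',\cdot)\leq_{cd}\theta K(x,\cdot)+(1-\theta)K(x',\cdot),\qquad\theta\in[0,1].
$$
If $\bar\mu=\bar\nu$, the two sides are in convex order. Together with (K1), this proves the statements about convex functions.

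(3) This follows from (1) and (2), because $p_{KK'}(\cdot,k)=K[p_{K'}(\cdot,k)]$.

(4) The functions $p_{K^N}$ are $1$-Lipschitz in each variable, and $(k-x)^+\leq p_{K^N}(x,k)\leq P_\nu(k)/F_\mu(x)$. By the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to some $p$. For each $x$, the function $p(x,\cdot)$ is convex, non-decreasing and $1$-Lipschitz. It vanishes at $-\infty$ and lies above $k-x$. It is therefore the potential function of a measure $K^\infty(x,\cdot)\in\sP$, and $K^N(x,\cdot)\to K^\infty(x,\cdot)$ weakly.

Properties (K1) and (K2) pass to the limit. For bounded continuous $f$, bounded convergence gives $K^Nf\to K^\infty f$ in $L^1(\mu)$, and hence $\mu K^\infty=\nu$. Such functions are dense in $L^1(\nu)$, and all the kernels are contractions from $L^1(\nu)$ to $L^1(\mu)$. So the convergence extends to every $f\in L^1(\nu)$. In particular, the measures of rectangles converge.
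\end{proof}

\end{document}
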